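\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{mainTheorem}{Theorem}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cI{\mathcal I}
\newcommand\rad{\mathfrak r}
\newcommand\wt{\widetilde}

\title{A Robinson-Schensted Shape for Modules and Modular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a partition to every modular lattice of finite length, and hence to every module of finite length over any ring.
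It specializes to the Robinson-Schensted shape of a permutation, the Greene-Kleitman shape of a poset, and the Jordan type of a nilpotent operator.
We show that the shapes of a module, a submodule, and the quotient obey the Littlewood-Richardson rule.
Over a basic algebra, the shape gives the Jordan type of a large generic matrix with entries in the radical.
We also show that among finite modular lattices of given shape and line size, the invariant subspace lattice of a nilpotent operator has the most flags of every type.
\end{abstract}

\maketitle

\section{Introduction}

To a permutation $w$, the Robinson-Schensted correspondence attaches two standard Young tableaux with a common shape $\lambda$.
Steinberg \cite{St} found that $\lambda$ is the Jordan type of a generic nilpotent operator preserving two flags in relative position $w$.
The same principle underlies the correspondences for partial flags \cite{Ro}, for the exotic nilpotent cone \cite{HT}, and for partial permutations \cite{FN,Si}.
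In each case one is given a space of nilpotent operators, and asks for a combinatorial description of its generic Jordan type.

Two classical theories stand behind these results.
The first, due to Greene and Kleitman \cite{GK,Gr76} and to Fomin \cite{Fo}, attaches a partition to a finite poset.
Gansner \cite{Ga} and Saks \cite{Sa} identified it with the generic Jordan type in the radical of the incidence algebra.
The second is the theory of a single nilpotent operator, or of a finite abelian $p$-group.
Here submodules are governed by the Littlewood-Richardson rule \cite{Kl,Mac}, and composition series form a Springer fibre.
The first theory concerns distributive lattices, and the second concerns a special class of modular lattices.
We show that they are two cases of one theory, which applies to \emph{all} modular lattices of finite length.

Let $L$ be a modular lattice of length $n$, for instance the lattice of submodules of a module.
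We call an interval \emph{semisimple} if it is complemented; for modules, this says that the subquotient is semisimple.
Let $d_k(L)$ be the largest total length of $k$ semisimple intervals $[a_i,b_i]$ satisfying
\[
a_1\leq b_1\leq a_2\leq b_2\leq\cdots\leq a_k\leq b_k.
\]

\begin{mainTheorem}\label{main:LR}
There is a partition $\sh(L)$ of $n$ whose first $k$ columns contain $d_k(L)$ boxes, for all $k$.
For every $x\in L$, the partitions $\lambda=\sh(L)$, $\mu=\sh[0,x]$, and $\nu=\sh[x,1]$ satisfy
\[
c^\lambda_{\mu\nu}\neq0,
\]
where $c^\lambda_{\mu\nu}$ is the Littlewood-Richardson coefficient.
\end{mainTheorem}

We call $\sh(L)$ the \emph{shape} of $L$.
Thus Horn's inequalities hold for every short exact sequence of objects of finite length, in any abelian category, and every composition series has a standard Young tableau.
The shape is the greatest lower bound, in the dominance order, of the Robinson-Schensted shapes of the relative positions of two maximal chains (Proposition~\ref{prop:RS}).
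It can be computed by a local growth rule (Proposition~\ref{prop:growth}).

Our second result is the counterpart of the theorems of Steinberg, Gansner, and Saks.
Let $K$ be an algebraically closed field.
A finite-dimensional $K$-algebra is \emph{basic} if its simple modules are one-dimensional.
Every finite-dimensional algebra is Morita equivalent to a basic one, and every algebra of nilpotent matrices is the radical of a basic one.

\begin{mainTheorem}\label{main:Jordan}
Let $R$ be a basic algebra with radical $\rad$, and let $M$ be an $R$-module of dimension $n$.
For $m\geq2n^2$, the Jordan type of a generic element of $\Mat_m(\rad)$ acting on $M^m$ is obtained from $\sh(M)$ by repeating each part $m$ times.
\end{mainTheorem}

Matrix coefficients are needed, as the statement can fail for $m=1$, see \S\ref{ex:skew}.

Our third result says that a single nilpotent operator is \emph{extremal} among all modules of its shape.
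A modular lattice has \emph{order at most $q$} if each interval of length two has at most $q+1$ elements besides its endpoints.
This holds for a module whose composition factors $S$ satisfy $|\End S|\leq q$.
It holds with $q=p$ for the normal subgroups of a finite $p$-group, and with $q=1$ for distributive lattices.
For a prime power $q$, let $L_\lambda(q)$ be the lattice of invariant subspaces of a nilpotent operator of Jordan type $\lambda$ over $\mathbb F_q$.
Let $L_\lambda(1)$ be the product of chains of lengths $\lambda_1,\lambda_2,\dots$.
For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$, let $N_\alpha(L)$ be the number of chains $0=x_0<\cdots<x_l=1$ in which $[x_{i-1},x_i]$ has length $\alpha_i$.

\begin{mainTheorem}\label{main:flags}
Let $q$ be $1$ or a prime power, and let $L$ be a modular lattice of finite length, of order at most $q$ and shape $\lambda$.
\begin{enumerate}
\item For every composition $\alpha$, we have $N_\alpha(L)\leq N_\alpha(L_\lambda(q))$.
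\item There is a rank-preserving injection $\phi:L\to L_\lambda(q)$ such that $\sh[x,1]$ dominates $\sh[\phi(x),1]$ for all $x$.
\item If $L$ has as many maximal chains as $L_\lambda(q)$, then $L$ is semi-primary: $[0,x]$ is a chain for each join-irreducible $x$, and $[x,1]$ is a chain for each meet-irreducible $x$.
\end{enumerate}
\end{mainTheorem}

For example, a finite $p$-group has at most as many normal subgroups of each order as the abelian $p$-group of the same shape.
Geometrically, the variety of composition series of a module of shape $\lambda$ over a basic algebra has dimension at most that of the Springer fibre of type $\lambda$, and it has no more components of that dimension (Corollary~\ref{cor:varieties}).
Frobenius' formula for the space of intertwiners of two nilpotent matrices likewise becomes an upper bound for arbitrary modules (Proposition~\ref{prop:hom}).

In Section~\ref{sec:PP}, we return to partial permutations.
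We express Singh's correspondence \cite{Si}, including its signed Young diagram, through the shapes of one poset and its subposets.

Several special cases of these results are known.
For distributive lattices, Theorem~\ref{main:LR} follows from the two classical theories, and the growth rule is Fomin's, see the survey \cite{BF}.
Tableau algorithms for semi-primary lattices were developed by Tesler \cite{Te}.
For Artinian local rings, $d_1$ is Watanabe's Dilworth number \cite{Wa}.
Our use of meets and joins of families follows Greene and Kleitman \cite{GK}, and we view hives \cite{KT} as discretely concave functions, as in \cite{DK}.
The number of Jordan blocks in Theorem~\ref{main:Jordan} is given by Weaver's matrix Dilworth theorem \cite[Thm.~2.5]{We}.
Like that result, ours rests on the theory of non-commutative rank \cite{FR,DM,IQS}.
For $q=1$ and maximal chains, part (1) of Theorem~\ref{main:flags} is the bound of Bochkov and Petrov \cite{BP} on the number of linear extensions of a poset.

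\section{The Shape of a Modular Lattice}

In this section, we construct the shape and identify it in the classical cases.
For the basic facts on modular lattices, see \cite{Bi}.

\subsection{Partitions}
We write $\lambda'$ for the conjugate of a partition $\lambda$, and set
\[
d_k(\lambda)=\lambda'_1+\cdots+\lambda'_k=\sum_i\min(k,\lambda_i).
\]
For partitions of the same size, the \emph{dominance order} is given by
\[
\lambda\preceq\mu\iff d_k(\lambda)\geq d_k(\mu)\ \text{ for all }k.
\]
It is generated by moving one box from a row to a row which is shorter by at least two.
A skew diagram $\lambda/\kappa$ is a \emph{column strip} if no two of its boxes share a row.

\subsection{Semisimple Intervals}
All lattices in this paper are modular and of finite length.
The rank function satisfies
\begin{equation}\label{eq:rank}
\rk(x\vee y)+\rk(x\wedge y)=\rk x+\rk y.
\end{equation}
We write $L/x$ for the interval $[x,1]$.
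An interval $[a,b]$ is complemented if and only if $b$ is the join of $a$ and some elements covering $a$.
We call such intervals \emph{semisimple}.
The notion is self-dual, and passes to subintervals.
The \emph{socle} $\soc L$ is the join of all atoms, so that $[0,w]$ is semisimple precisely when $w\leq\soc L$.

\begin{lemma}\label{lem:join}
If $[a,b]$ and $[a',b']$ are semisimple, then so are $[a\vee a',b\vee b']$ and $[a\wedge a',b\wedge b']$.
\end{lemma}
\begin{proof}
If $s$ covers $a$ or $a'$, then by modularity $s\vee a\vee a'$ covers or equals $a\vee a'$.
Hence $b\vee b'$ is the join of $a\vee a'$ and some elements covering it.
The second claim is dual to the first.
\end{proof}

\subsection{Families}
A \emph{$k$-family} in $L$ is a sequence $\cA=([a_i,b_i])_{1\leq i\leq k}$ of semisimple intervals with $b_i\leq a_{i+1}$.
We allow $a_i=b_i$.
The \emph{size} of $\cA$ is
\[
|\cA|=\sum_i(\rk b_i-\rk a_i).
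\]
Thus $d_k(L)$ is the largest size of a $k$-family, and $d_0(L)=0$.
A $k$-family of this size is \emph{optimal}.

By Lemma~\ref{lem:join}, the termwise join and meet of two $k$-families are again $k$-families.
From \eqref{eq:rank} we obtain
\begin{equation}\label{eq:size}
|\cA\vee\cB|+|\cA\wedge\cB|=|\cA|+|\cB|.
\end{equation}

\begin{proposition}\label{prop:shape}
Let $L$ have length $n$.
There is a unique partition $\sh(L)$ of $n$ with $d_k(\sh(L))=d_k(L)$ for all $k$.
\end{proposition}
\begin{proof}
The sequence $d_k(L)$ is weakly increasing, and a maximal chain shows that $d_k(L)=n$ for $k\geq n$.
It remains to prove that it is concave.

Let $\cA$ be an optimal $(k+1)$-family.
Let $\cB$ be obtained from an optimal $(k-1)$-family by inserting $[0,0]$ at the beginning and $[1,1]$ at the end.
Then $\cA\wedge\cB$ begins with $[0,0]$, and $\cA\vee\cB$ ends with $[1,1]$.
Both therefore have size at most $d_k(L)$, and \eqref{eq:size} gives $d_{k+1}(L)+d_{k-1}(L)\leq2d_k(L)$.
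\end{proof}

A lattice and its dual have the same shape.
The shape is one column exactly when $L$ is complemented, and one row exactly when $L$ is a chain.
The shape of a module is that of its lattice of submodules.

\subsection{Posets}\label{ex:posets}
Let $\cI(P)$ be the lattice of order ideals of a finite poset $P$.
An interval $[a,b]$ is semisimple if and only if $b\setminus a$ is an antichain, so a $k$-family gives $k$ disjoint antichains.
Conversely, let $A$ be a union of $k$ antichains, and let $A_i$, for $1\leq i\leq k$, consist of the elements of height $i$ in $A$.
Let $b_i$ be the ideal generated by $A_1\cup\cdots\cup A_i$, and let $a_i=b_i\setminus A_i$.
This is a $k$-family of size $|A|$.

Hence $\sh(\cI(P))$ is the Greene-Kleitman shape of $P$, which we denote by $\lambda(P)$.
By \cite{Gr76}, the sum of its first $k$ rows is the largest size of a union of $k$ chains.

\subsection{Nilpotent Operators}\label{ex:dvr}
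Let $O$ be a discrete valuation ring with uniformizer $t$, and let $M=\bigoplus_iO/(t^{\lambda_i})$.
We claim that $\sh(M)=\lambda$.
The submodule $\ker t^k$ has length $d_k(\lambda)$, and the intervals $[\ker t^{i-1},\ker t^i]$ form a $k$-family of this size.
For any $k$-family $\cA$, consider the map
\[
\bigoplus b_i\to\bigoplus a_i,\qquad(v_i)\mapsto(tv_i-v_{i-1}),\qquad v_0=0.
\]
Its kernel has length at least $|\cA|$, and embeds in $\ker t^k$ by $(v_i)\mapsto v_k$.
This proves the claim.

\subsection{Relative Position}
The \emph{relative position} of two maximal chains $F_\bullet$, $G_\bullet$ of $L$ is the permutation $w$ determined by
\[
\rk(F_i\wedge G_j)=\#\{l\leq i\mid w(l)\leq j\}.
\]
Let $\lambda(F,G)$ be its Robinson-Schensted shape.
By Greene's theorem \cite{Gr74}, $d_k(\lambda(F,G))$ is the largest size of a union of $k$ decreasing subsequences of $w$.

\begin{proposition}\label{prop:RS}
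We have $d_k(L)=\max_{F,G}d_k(\lambda(F,G))$ for all $k$.
In particular, $\sh(L)$ is the greatest lower bound of the partitions $\lambda(F,G)$ in the dominance order.
\end{proposition}
\begin{proof}
Two maximal chains generate a distributive sublattice of $L$, see \cite{Bi}.
It has the form $\cI(P)$, where $P$ is the intersection of the two linear orders given by the chains.
The antichains of $P$ are the decreasing subsequences of $w$, so $\lambda(P)=\lambda(F,G)$.
Covers in $\cI(P)$ are covers in $L$.
Hence every $k$-family of $\cI(P)$ is a $k$-family of $L$ of the same size, and $d_k(\lambda(F,G))\leq d_k(L)$.

Conversely, take an optimal $k$-family.
In each interval $[a_i,b_i]$, choose $\rk b_i-\rk a_i$ elements covering $a_i$ whose join is $b_i$.
Let $F_\bullet$ pass through their partial joins in one order, and $G_\bullet$ in the opposite order.
Let the two chains agree elsewhere.
Then $w$ has $k$ disjoint decreasing subsequences of total size $d_k(L)$.
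\end{proof}

\section{The Littlewood-Richardson Rule}

In this section, we prove Theorem~\ref{main:LR} by attaching a hive to each element of a modular lattice.

\subsection{Hives}\label{hives}
Consider the triangle
\[
\Delta_n=\{(s,t)\in\mathbb Z^2\mid s,t\geq0,\ s+t\leq n\},
\]
cut into small triangles by the lattice lines parallel to its sides.
Two small triangles with a common edge form a \emph{rhombus}.
A \emph{hive} is a function $h:\Delta_n\to\mathbb Z$ such that, in each rhombus, the sum of $h$ at the ends of the common edge is at least its sum at the other two vertices.

Let $\alpha,\beta,\gamma$ be partitions with at most $n$ parts and $|\gamma|=|\alpha|+|\beta|$.
By \cite{KT,Bu}, the coefficient $c^\gamma_{\alpha\beta}$ is the number of hives with boundary values
\begin{gather*}
h(s,0)=\alpha_1+\cdots+\alpha_s,\qquad h(0,t)=\gamma_1+\cdots+\gamma_t,\\
h(n-t,t)=|\alpha|+\beta_1+\cdots+\beta_t.
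\end{gather*}

\subsection{The Hive of an Element}
Let $L$ have length $n$, and fix $x\in L$.
For $s,t\geq0$, let $h_x(s,t)$ be the largest size of an $(s+t)$-family whose first $s$ intervals lie in $[0,x]$.

\begin{lemma}\label{lem:hive}
The restriction of $h_x$ to $\Delta_n$ is a hive.
\end{lemma}
\begin{proof}
For an integer vector $u=(u_1\leq u_2\leq u_3)$, consider the sequences $([a_i,b_i])_{i\in\mathbb Z}$ of semisimple intervals with $b_i\leq a_{i+1}$ and
\[
b_i=0\ \text{ for }i\leq u_1,\qquad b_i\leq x\ \text{ for }i\leq u_2,\qquad a_i=1\ \text{ for }i>u_3.
\]
We say that they have type $u$.
Their largest size is
\[
H(u)=h_x(u_2-u_1,\,u_3-u_2).
\]
If $\cA$ has type $u$ and $\cB$ has type $v$, then $\cA\wedge\cB$ has type $\max(u,v)$ and $\cA\vee\cB$ has type $\min(u,v)$, taken coordinatewise.
By \eqref{eq:size},
\begin{equation}\label{eq:super}
H(u)+H(v)\leq H(\max(u,v))+H(\min(u,v)).
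\end{equation}

The map $u\mapsto(u_2-u_1,u_3-u_2)$ sends the standard basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$ to the three edge directions $(-1,0)$, $(1,-1)$, $(0,1)$.
Each rhombus is thus the image of four points $u$, $u+\varepsilon_i$, $u+\varepsilon_j$, $u+\varepsilon_i+\varepsilon_j$ with $i\neq j$, and its common edge joins the first to the last.
The rhombus inequality is \eqref{eq:super} for $u+\varepsilon_i$ and $u+\varepsilon_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:LR}]
The first claim is Proposition~\ref{prop:shape}.
By definition, $h_x(s,0)=d_s(\mu)$ and $h_x(0,t)=d_t(\lambda)$.
We show that
\[
h_x(s,t)=\rk x+d_t(\nu)\qquad\text{for }s+t=n.
\]

Let $\cA$ be an $n$-family whose first $s$ intervals lie in $[0,x]$, and let $\cB$ consist of $n$ copies of $[x,x]$.
The family $\cA\wedge\cB$ lies in $[0,x]$, so its size is at most $\rk x$.
The family $\cA\vee\cB$ lies in $[x,1]$ and its first $s$ intervals are trivial, so its size is at most $d_t(\nu)$.
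Hence $|\cA|\leq\rk x+d_t(\nu)$.

If $s\geq\rk x$, this bound is attained by the steps of a maximal chain of $[0,x]$, padded with trivial intervals and followed by an optimal $t$-family of $[x,1]$.
If $s<\rk x$, the steps of a maximal chain through $x$ give a permitted family of size $n\geq\rk x+d_t(\nu)$.

By Lemma~\ref{lem:hive} and \S\ref{hives}, we conclude that $c^\lambda_{\mu\nu}=c^{\lambda'}_{\mu'\nu'}\neq0$.
\end{proof}

\begin{corollary}\label{cor:pieri}
The diagrams $\sh[0,x]$ and $\sh(L/x)$ are contained in $\sh(L)$.
In particular, for a maximal chain $F_\bullet$, the diagrams $\sh[0,F_i]$ form a standard Young tableau of shape $\sh(L)$.
If $w\leq\soc L$, then $\sh(L)/\sh(L/w)$ is a column strip.
\end{corollary}
\begin{proof}
If $c^\lambda_{\mu\nu}\neq0$, then $\mu,\nu\subset\lambda$.
The last claim is Pieri's rule.
\end{proof}

\section{Levels and the Growth Rule}

For a nilpotent operator $t$ on $M$, the Jordan type of the quotient by an invariant line depends on the position of the line relative to the subspaces $t^kM$.
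In this section, we construct substitutes for these subspaces in any modular lattice.

\subsection{The Elements \texorpdfstring{$z_k$}{zk}}
By \eqref{eq:size}, the join of two optimal $k$-families is optimal.
Hence there is a largest optimal $k$-family.
For $k\geq1$, let $z_k=z_k(L)$ be its first element $a_1$, and set $z_0=1$.
An optimal $k$-family lying in $[x,1]$ exists precisely when $x\leq z_k$.
Therefore
\begin{equation}\label{eq:z}
\begin{split}
x\leq z_k&\iff d_k(L/x)=d_k(L)\\
&\iff\sh(L)/\sh(L/x)\text{ has no box in the first $k$ columns.}
\end{split}
\end{equation}
In the setting of \S\ref{ex:dvr}, this shows that $z_k=t^kM$.

The \emph{level} of an atom $s$ is the column of the single box of $\sh(L)/\sh(L/s)$.
Thus $s$ has level greater than $k$ if and only if $s\leq z_k$.

\begin{lemma}\label{lem:z}
Let $\lambda=\sh(L)$ and $k\geq0$.
\begin{enumerate}
\item For all $y\in L$, we have $z_k([0,y])\leq z_k(L)\leq z_k(L/y)$.
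\item We have $\rk(z_k\wedge\soc L)\leq\lambda'_{k+1}$.
\item For all $w\in L$, the rank of $w\wedge z_k$ is at most the number of boxes of $\lambda/\sh(L/w)$ to the right of column $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $k=0$ is clear, so let $k\geq1$.
Let $\cA$ be the largest optimal $k$-family of $L$.

(1) Let $\cB$ be the largest optimal $k$-family of $[0,y]$.
Since $\cA\wedge\cB$ lies in $[0,y]$, its size is at most $|\cB|$.
By \eqref{eq:size}, $\cA\vee\cB$ is optimal in $L$, which gives the first inequality.
Now let $\cB$ be optimal in $[y,1]$.
Since $|\cA\wedge\cB|\leq|\cA|$, the family $\cA\vee\cB$ is optimal in $[y,1]$.
Its first element is at least $z_k(L)$, which gives the second inequality.

(2) Placing $[0,z_k\wedge\soc L]$ in front of $\cA$ gives a $(k+1)$-family.

(3) Let $y=w\wedge z_k$.
By Corollary~\ref{cor:pieri}, we have $\sh(L/w)\subset\sh(L/y)\subset\lambda$.
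By \eqref{eq:z}, the $\rk y$ boxes of $\lambda/\sh(L/y)$ all lie to the right of column $k$.
\end{proof}

The next result computes the shapes of all the intervals $L/x$ recursively.
For distributive lattices, it is Fomin's rule, see \cite[Thm.~2.3]{BF}.

\begin{proposition}\label{prop:growth}
Let $L$ have positive length, and let $s$ range over its atoms.
If the diagrams $\sh(L/s)$ are not all equal, then $\sh(L)$ is their union.
If they are all equal to $\mu$, then $\sh(L)$ is obtained from $\mu$ by adding a box in row $\rk(\soc L)$.
\end{proposition}
\begin{proof}
The first claim follows from Corollary~\ref{cor:pieri}.
In the second case, all atoms have the same level $j$.
Let $\lambda=\sh(L)$, so that the added box lies in row $\lambda'_j$.
Since $\soc L\leq z_{j-1}$, Lemma~\ref{lem:z}(2) gives $\rk(\soc L)\leq\lambda'_j$.

No atom lies below $z_j$, so $z_j=0$.
Hence the first interval of an optimal $j$-family lies in $[0,\soc L]$.
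Deleting that interval gives $d_j(L)-\rk(\soc L)\leq d_{j-1}(L)$, which is the opposite inequality.
\end{proof}

\begin{proposition}\label{prop:hom}
Let $M$ and $N$ be finite-dimensional modules, of shapes $\lambda$ and $\mu$, over any algebra over an algebraically closed field.
Then
\[
\dim\Hom(M,N)\leq\sum_j\lambda'_j\mu'_j=\sum_{i,j}\min(\lambda_i,\mu_j).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:z}(1), every homomorphism $M\to N$ maps $z_k(M)$ into $z_k(N)$.
Let $S\subset M$ be a simple submodule, of level $j$.
The image of the restriction map $\Hom(M,N)\to\Hom(S,N)$ lies in
\[
\Hom(S,\,z_{j-1}(N)\cap\soc N).
\]
This space has dimension at most $\mu'_j$, by Schur's lemma and Lemma~\ref{lem:z}(2).
The kernel of the restriction map is $\Hom(M/S,N)$, and $\sh(M/S)$ is $\lambda$ with a box removed from column $j$.
The claim follows by induction on the length of $M$.
\end{proof}

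\section{Generic Jordan Types}

In this section, we prove Theorem~\ref{main:Jordan}.
We work over an algebraically closed field $K$.
For subspaces $U\subset\End(W)$ and $X\subset W$, we write $UX$ for the span of the vectors $ux$ with $u\in U$ and $x\in X$.

\subsection{Non-Commutative Rank}\label{ncrank}
Let $\dim W=N$, let $B\subset\End(W)$ be a subspace, and set
\[
\delta(B)=\max_{X\subset W}(\dim X-\dim BX).
\]
The function being maximized is supermodular, so it has a unique largest maximizer.
We use the following known fact, see \cite{FR,DM,IQS}.
\begin{equation}\label{eq:nc}
\text{For $m\geq2N$, a generic element of $\Mat_m(B)$ has corank $m\,\delta(B)$ on $W^m$.}
\end{equation}

To be precise about the bound on $m$, we recall the deduction.
Every element of $\Mat_m(B)$ maps $X^m$ into $(BX)^m$, so its corank is at least $m\,\delta(B)$.
If $\delta(B)=0$, then by King's criterion \cite{Ki}, a basis of $B$ lies outside the null cone for $SL(W)\times SL(W)$.
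By \cite[Thm.~1.8]{DM}, the space $\Mat_m(B)$ then contains an invertible element for all $m\geq N$.
If $\delta=\delta(B)>0$, consider the space $B'$ of all operators
\[
\begin{pmatrix}b&*\\ *&0\end{pmatrix},\qquad b\in B,
\]
on $W\oplus K^\delta$.
For $X\neq0$, the space $B'X$ is $BX\oplus K^\delta$ if $X\subset W$, it is $W$ if $X\subset K^\delta$, and it is everything otherwise.
Thus $\delta(B')=0$.
The upper left block of an invertible element of $\Mat_m(B')$ has corank at most $m\delta$, which gives \eqref{eq:nc}.

We first treat an arbitrary space of operators.

\begin{proposition}\label{prop:powers}
Let $\dim V=n$, let $U\subset\End(V)$ be a subspace, and let $m\geq2kn$.
A generic $e\in\Mat_m(U)$ satisfies $\dim\ker e^k=m\cdot\max\Phi$, where
\[
\Phi(X_1,\dots,X_k)=\sum_{i=1}^k\bigl(\dim X_i-\dim(UX_i+X_{i-1})\bigr),\qquad X_0=0,
\]
and the $X_i$ range over subspaces of $V$.
Moreover, $\Phi$ has a unique largest maximizer.
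\end{proposition}
\begin{proof}
Let $W=V^k$.
Let $B\subset\End(W)$ be spanned by $U$, acting diagonally, and the shift
\[
S(v_1,\dots,v_k)=(0,v_1,\dots,v_{k-1}).
\]
The elements of $\Mat_m(B)$ are the operators $(v_i)\mapsto(ev_i-gv_{i-1})$ on $(V^m)^k$, where $e\in\Mat_m(U)$, $g\in\Mat_m(K)$, and $v_0=0$.
For invertible $g$, the kernel of this operator is isomorphic to $\ker(g^{-1}e)^k$.
Since $g^{-1}e$ runs over $\Mat_m(U)$, we see from \eqref{eq:nc} that the generic value of $\dim\ker e^k$ is $m\,\delta(B)$.

For $c\in K^\times$, the operator $(v_i)\mapsto(c^iv_i)$ normalizes $B$.
It therefore preserves the largest maximizer $X$ of $\dim X-\dim BX$, so $X$ has the form $\bigoplus X_i$.
For subspaces of this form, $BX=\bigoplus(UX_i+X_{i-1})$.
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Jordan}]
We apply Proposition~\ref{prop:powers} to $V=M$ and the image $U$ of $\rad$.
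It suffices to show that $\max\Phi=d_k(M)$ for $1\leq k\leq n$.
Since $R$ is basic, length equals dimension.
An interval $[a,b]$ of submodules is semisimple if and only if $\rad b\subset a$.

A $k$-family $\cA$ satisfies $\rad b_i+b_{i-1}\subset a_i$, where $b_0=0$.
Hence $\Phi(b_1,\dots,b_k)\geq|\cA|$, and $\max\Phi\geq d_k(M)$.

Now let $(X_i)$ be the largest maximizer of $\Phi$.
For units $g_0,\dots,g_k\in R^\times$, we have $\rad g_i=\rad=g_{i-1}\rad$, and hence
\[
\rad g_iX_i+g_{i-1}X_{i-1}=g_{i-1}(\rad X_i+X_{i-1}).
\]
Thus $(g_iX_i)$ is also a maximizer, and $g_iX_i\subset X_i$.
The units span $R$, so each $X_i$ is a submodule.

Set $Y_i=\rad X_i+X_{i-1}$, and
\[
b_i=X_1+\cdots+X_i,\qquad a_i=Y_i+b_{i-1},\qquad\epsilon_i=\dim b_i/X_i.
\]
Then $b_{i-1}\subset a_i\subset b_i$ and $\rad b_i\subset a_i$, so the $[a_i,b_i]$ form a $k$-family.
Since $a_i/Y_i$ is a quotient of $b_{i-1}/X_{i-1}$, we have
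\[
\dim b_i-\dim a_i\geq\dim X_i-\dim Y_i+\epsilon_i-\epsilon_{i-1}.
\]
Summing over $i$ and using $\epsilon_0=0$, we obtain $d_k(M)\geq\max\Phi+\epsilon_k\geq\max\Phi$.
\end{proof}

The proof expresses $d_k(M)$ as $\delta(B)$ for an explicit space $B$ of $kn\times kn$ matrices.
When $\rad$ is given by a basis of rational matrices, the algorithm of \cite{IQS} therefore computes $\sh(M)$ in deterministic polynomial time.

\subsection{An Example}\label{ex:skew}
Let $E=K^3$, and let the exterior algebra of $E$ act on its subquotient $M=E\oplus\bigwedge^2E$.
The radical acts with square zero.
Every subspace $X\subset E$ satisfies $\dim(E\wedge X)\geq\dim X$, so every submodule is generated by three elements.
Hence $\sh(M)=(2,2,2)$.
A single element of the radical acts by a map $x\mapsto v\wedge x$, whose rank is at most two.
For $m=1$, the generic Jordan type is therefore only $(2,2,1,1)$.

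\section{Counting Flags}

In this section, we prove Theorem~\ref{main:flags}.
Throughout, $q$ is $1$ or a prime power, and all lattices have order at most $q$.
Such lattices are finite.
Our main tool is Proposition~\ref{prop:main}, which bounds a weighted count of the elements avoiding a given part of the socle.

\begin{lemma}\label{lem:atoms}
If $y^+$ covers $y$, then at most $q^{\rk y}$ atoms lie below $y^+$ and not below $y$.
\end{lemma}
\begin{proof}
This is clear for $y=0$.
Otherwise, choose an atom $p\leq y$.
For each atom $s$ in question, $s\vee p$ is an atom of $L/p$ below $y^+$ and not below $y$.
A fibre of $s\mapsto s\vee p$ consists of atoms other than $p$ in an interval of length two, so it has at most $q$ elements.
The claim follows by induction on $\rk y$.
\end{proof}

\subsection{Pairs and Their Models}\label{models}
A \emph{pair} $(L,w)$ is a lattice with an element $w\leq\soc L$.
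Its \emph{type} is $(\lambda,\kappa)=(\sh(L),\sh(L/w))$.
By Corollary~\ref{cor:pieri}, $\lambda/\kappa$ is a column strip.

For a prime power $q$, let $O=\mathbb F_q[[t]]$ and $C_a=O/(t^a)$.
Then $L_\lambda=L_\lambda(q)$ is the lattice of submodules of $M_\lambda=\bigoplus C_{\lambda_i}$.
For $q=1$, we use any finite field and keep only the submodules $\bigoplus t^{h_i}C_{\lambda_i}$.
In both cases, $L_\lambda$ has order at most $q$ and shape $\lambda$, by \S\ref{ex:posets} and \S\ref{ex:dvr}.
Moreover, $L_\lambda/x\cong L_\nu$, where $\nu$ is the Jordan type of $M_\lambda/x$.

Given a column strip $\lambda/\kappa$, call the rows with $\lambda_i>\kappa_i$ \emph{marked}.
Let $v$ be the sum of the socles of the corresponding summands $C_{\lambda_i}$.
We call $(L_\lambda,v)$ the \emph{model} of type $(\lambda,\kappa)$.

Every pair of the form $(L_\lambda,w)$ is isomorphic to the model of its type.
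This is clear for $q=1$.
For $q>1$, choose a basis of $\ker t$ adapted both to $w$ and to the flag $\ker t\cap t^jM_\lambda$, and extend it to a Jordan basis.
Then $w$ becomes the sum of the socles of some Jordan blocks, whose lengths are the columns of the boxes of $\lambda/\kappa$.

\subsection{Weighted Counts}
A \emph{weight} is a non-negative real function $f$ on the set of all partitions such that
\[
\mu\preceq\nu\implies f(\mu)\geq f(\nu).
\]
Fix a weight $f$.
For a pair $(L,w)$, set
\[
S(L,w)=\sum_{x\wedge w=0}f(\sh(L/x)).
\]
We write $S(\lambda,\kappa)$ for the value of $S$ on the model of type $(\lambda,\kappa)$.

Suppose that $w^+\leq\soc L$ covers $w$.
We have $x\wedge w=0$ precisely when $x\wedge w^+$ is either $0$ or an atom not below $w$.
Hence
\begin{equation}\label{eq:rec}
S(L,w)=S(L,w^+)+\sum_sS(L/s,\,w^+),
\end{equation}
where $s$ runs over the atoms below $w^+$ and not below $w$.

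\begin{proposition}\label{prop:main}
Let $(L,w)$ be a pair of type $(\wt\lambda,\kappa)$.
Suppose that $\lambda\preceq\wt\lambda$, and that $\lambda/\kappa$ is a column strip.
Then $S(L,w)\leq S(\lambda,\kappa)$.
\end{proposition}
\begin{proof}
We use induction on $|\kappa|$.
Let $(L_\lambda,v)$ be the model of type $(\lambda,\kappa)$.

\emph{Step 1.
The claim holds if some $w^+\leq\soc L$ covers $w$ and $\lambda/\kappa^-$ is a column strip, where $\kappa^-=\sh(L/w^+)$.}

Let $c$ be the column of the box $\kappa/\kappa^-$.
By assumption, the row of $\lambda$ containing this box is unmarked, and has length $c$.
Adding the socle of that summand to $v$, we obtain the model $(L_\lambda,v^+)$ of type $(\lambda,\kappa^-)$.
We compare the expansions \eqref{eq:rec} of $S(L,w)$ and $S(L_\lambda,v)$ term by term.
By induction, $S(L,w^+)\leq S(L_\lambda,v^+)$.

Let $s_1,s_2,\dots$ be the atoms of $L$ below $w^+$ and not below $w$, listed by weakly decreasing level.
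Define $\sigma_1,\sigma_2,\ldots\in L_\lambda$ in the same way.
For $j\geq0$, let $\wt m_j$ and $m_j$ count the boxes of $\wt\lambda/\kappa$ and $\lambda/\kappa$ to the right of column $j$.
Since $\lambda\preceq\wt\lambda$, we have $\wt m_j\geq m_j$ and $\wt m_0=m_0$.

We claim that
\begin{equation}\label{eq:levelL}
s_i\text{ has level}>j\ \implies\ j<c\ \text{ and }\ i\leq q^{\wt m_j}.
\end{equation}
Indeed, if $s_i\leq z_j(L)$, then $w^+=w\vee s_i\leq z_j(L/w)$ by Lemma~\ref{lem:z}(1), and so $c>j$.
Furthermore, $w^+\wedge z_j$ covers $w\wedge z_j$, and $s_1,\dots,s_i$ lie below the former and not below the latter.
The bound on $i$ now follows from Lemma~\ref{lem:atoms} and Lemma~\ref{lem:z}(3).

In the model, $v\cap t^jM_\lambda$ has dimension $m_j$.
The dimension of $v^+\cap t^jM_\lambda$ is $m_j+1$ if $j<c$, and $m_j$ otherwise.
Hence there are exactly $q^{m_0}$ atoms $\sigma_i$, and
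\begin{equation}\label{eq:levelM}
\sigma_i\text{ has level}>j\ \iff\ j<c\ \text{ and }\ i\leq q^{m_j}.
\end{equation}
By \eqref{eq:levelL} with $j=0$, each $s_i$ has a partner $\sigma_i$.

Next, we show that $\sh(L_\lambda/\sigma_i)\preceq\sh(L/s_i)$.
To the right of column $j$, the diagram $\wt\lambda$ has $\wt m_j-m_j\geq0$ more boxes than $\lambda$.
Each diagram loses one box when we pass to the quotient.
So dominance can fail at $j$ only if $\wt m_j=m_j$, the level of $s_i$ exceeds $j$, and the level of $\sigma_i$ does not.
This is excluded by \eqref{eq:levelL} and \eqref{eq:levelM}.

The types of the pairs $(L/s_i,w^+)$ and $(L_\lambda/\sigma_i,v^+)$ both have second entry $\kappa^-$.
The latter pair is isomorphic to a model, by \S\ref{models}.
By induction, $S(L/s_i,w^+)\leq S(L_\lambda/\sigma_i,v^+)$.
As all terms of \eqref{eq:rec} are non-negative, Step 1 follows.

\emph{Step 2.
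We have $S(L,w)\leq S(\wt\lambda,\kappa)$.}

If $w=\soc L$, then only $x=0$ contributes, and $S(L,w)=f(\wt\lambda)\leq S(\wt\lambda,\kappa)$.
Otherwise, choose any $w^+\leq\soc L$ covering $w$.
By Corollary~\ref{cor:pieri}, Step 1 applies with $\wt\lambda$ in place of $\lambda$.
If $\kappa$ is empty, then $w=\soc L$ and $\lambda=\wt\lambda$, so this also starts the induction.

\emph{Step 3.
We have $S(\wt\lambda,\kappa)\leq S(\lambda,\kappa)$.}

Let $\gamma_j$ and $\wt\gamma_j$ count the boxes of $\lambda/\kappa$ and $\wt\lambda/\kappa$ in column $j$.
Column strips over $\kappa$ correspond to the non-negative sequences with $\gamma_j\leq\kappa'_{j-1}-\kappa'_j$ for $j\geq2$.
Suppose $\gamma\neq\wt\gamma$.
Let $i$ be the first index with $\gamma_i\neq\wt\gamma_i$, and $j$ the first with $\gamma_j<\wt\gamma_j$.
Dominance gives $\gamma_i>\wt\gamma_i$ and $i<j$.
Moving one unit of $\wt\gamma$ from position $j$ to position $i$ gives another column strip over $\kappa$, whose outer shape lies between $\lambda$ and $\wt\lambda$.

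We may therefore assume that the two strips differ by one such move.
Write $j=a+1$ and $i=b+1$, so that $a>b\geq0$.
The two models are
\[
\wt M=E\oplus C_{a+1}\oplus C_b,\qquad M=E\oplus C_{b+1}\oplus C_a.
\]
In each of them, the middle summand is marked and the last one is not.
The rows of $E$ carry the same marks in both.

Suppose that $E$ has a non-zero unmarked row.
Adding its socle to the marked socles gives quotients of $\wt M$ and $M$ of the same Jordan type $\kappa^-$.
So Step 1 applies to the model of type $(\wt\lambda,\kappa)$, and proves the claim.

Suppose now that all rows of $E$ are marked.
Then $S(\wt\lambda,\kappa)$ is a sum over the submodules of $\wt M$ meeting $E\oplus C_{a+1}$ trivially.
Each of them projects isomorphically onto $t^{b-l}C_b$ for some $0\leq l\leq b$.
It thus has a unique generator of the form
\[
\wt y=(y_0,\ t^{a+1-l}g,\ t^{b-l}),\qquad y_0\in E,\quad t^ly_0=0,\quad g\in O/(t^l).
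\]
For $q=1$, only $y_0=0$ and $g=0$ occur.
We assign to it the submodule of $M$ generated by
\[
y=(y_0,\ t^{b+1-l}g,\ t^{a-l}).
\]
This submodule meets $E\oplus C_{b+1}$ trivially, and it determines $(l,y_0,g)$.
It therefore suffices to prove that $\sh(M/Oy)\preceq\sh(\wt M/O\wt y)$.

Fix $k$, and let $o(y)$ be the least $h\geq0$ with $t^hy\in t^kM$.
We use the same notation in other modules.
Then
\[
d_k(M/Oy)=\dim M/(t^kM+Oy)=d_k(\lambda)-o(y),
\]
and similarly for $\wt M$.
On a direct sum, $o$ is the maximum of its values on the coordinates.
For a coordinate $t^{r-l}g\in C_r$, the value is at most
\[
\rho(r)=\max(0,\ l-\max(0,r-k)),
\]
with equality for $g=1$.
The function $\rho$ is weakly decreasing, so
\[
o(y)\leq\max(o(y_0),\rho(b))\leq o(\wt y).
\]
Since $d_k(\lambda)\geq d_k(\wt\lambda)$, we obtain $d_k(M/Oy)\geq d_k(\wt M/O\wt y)$, as required.

Steps 2 and 3 together prove the proposition.
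\end{proof}

\begin{lemma}\label{lem:weight}
The function $\lambda\mapsto S(\lambda,\lambda)=\sum_{x\in L_\lambda}f(\sh(L_\lambda/x))$ is a weight.
\end{lemma}
\begin{proof}
It suffices to compare $\lambda\preceq\wt\lambda$ when $\lambda$ arises from $\wt\lambda$ by moving one box.
Let $\kappa=\lambda\cap\wt\lambda$.
Apply \eqref{eq:rec} with $w=0$, and with $w^+$ an atom whose quotient has shape $\kappa$.
This gives
\[
S(\wt\lambda,\wt\lambda)=S(\wt\lambda,\kappa)+S(\kappa,\kappa),\qquad S(\lambda,\lambda)=S(\lambda,\kappa)+S(\kappa,\kappa).
\]
The claim follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:flags}]
Taking $w=0$ in Proposition~\ref{prop:main}, we obtain, for every weight $f$,
\begin{equation}\label{eq:master}
\sum_{x\in L}f(\sh(L/x))\leq\sum_{x\in L_\lambda}f(\sh(L_\lambda/x)).
\end{equation}

(1) Write $N_\alpha(\nu;q)=N_\alpha(L_\nu)$, which vanishes unless $|\nu|=|\alpha|$.
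We prove the inequality by induction on the number of parts of $\alpha$, together with the statement that $N_\alpha(\,\cdot\,;q)$ is a weight.
Both are clear for the empty composition.
Let $\beta=(\alpha_2,\dots,\alpha_l)$ and $f=N_\beta(\,\cdot\,;q)$.
If $|\lambda|=|\alpha|$, then
\[
N_\alpha(L)=\sum_{x\in L}N_\beta(L/x)\leq\sum_{x\in L}f(\sh(L/x))\leq S(\lambda,\lambda)=N_\alpha(\lambda;q).
\]
By Lemma~\ref{lem:weight}, $N_\alpha(\,\cdot\,;q)$ is a weight.

(2) Given $Y\subset L$, let $f$ be the indicator function of the partitions dominated by $\sh(L/x)$ for some $x\in Y$.
This is a weight.
The left side of \eqref{eq:master} is at least $|Y|$, and the right side counts the permitted images of elements of $Y$.
Hall's marriage theorem now gives $\phi$.

(3) Let $L$ have length $n\geq1$, and suppose that equality holds in (1) for $\alpha=(1^n)$.
Then equality holds for $L/s$ for every atom $s$, and it holds in \eqref{eq:master} for $f=N_{(1^{n-1})}(\,\cdot\,;q)$.
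Let $f_1$ be the indicator function of the partitions of $n-1$.
Both $f_1$ and $f-f_1$ are weights, so equality holds in \eqref{eq:master} for $f_1$.
This says that $L$ has $1+q+\cdots+q^{\lambda'_1-1}$ atoms.

By induction, the same relation between the shape and the number of atoms holds for every $L/x$ with $x\neq1$.
If $x$ is meet-irreducible, then $L/x$ has one atom.
Its shape is then a single row, and $L/x$ is a chain.
The claim on join-irreducibles follows by passing to the dual lattice.
\end{proof}

\subsection{The Polynomials \texorpdfstring{$N_\alpha(\lambda;q)$}{N}}
By the theory of Hall polynomials \cite[Ch.~II]{Mac}, $N_\alpha(\lambda;q)$ is a polynomial in the prime power $q$.
Its value at a prime $p$ counts chains of subgroups in the abelian $p$-group of type $\lambda$.
For $\alpha=(1^n)$, it counts the points of the Springer fibre.
Its degree is then $\sum(i-1)\lambda_i$, and its leading coefficient is the number of standard Young tableaux of shape $\lambda$.

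\begin{corollary}\label{cor:varieties}
Let $K$ be algebraically closed, and let $M=K^n$ be the module given by a finite set of upper triangular matrices.
Let $\lambda=\sh(M)$, and let $X_\alpha$ be the variety of invariant flags of type $\alpha$, where $|\alpha|=n$.
If $cq^D$ is the leading term of $N_\alpha(\lambda;q)$, then $\dim X_\alpha\leq D$, and $X_\alpha$ has at most $c$ irreducible components of dimension $D$.
\end{corollary}
\begin{proof}
The matrices and $X_\alpha$ are defined over a finitely generated subring $A\subset K$.
The condition $d_k\geq r$ asks for a basis in which the matrices are upper triangular, and are diagonal on $k$ disjoint diagonal blocks of total size $r$.
By Chevalley's theorem, the shape of the geometric fibres is a constructible function on $\operatorname{Spec}A$.
So is the number of geometric components of $X_\alpha$ of each dimension, see \cite[\S9]{EGA}.
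Specializing at a suitable closed point, we may assume that $K=\overline{\mathbb F}_p$.

Let $\mathbb F_q$ contain the matrix entries, and let $L$ be the lattice of invariant subspaces of $\mathbb F_q^n$.
Its composition factors are one-dimensional.
Hence $L$ has order at most $q$, and its $k$-families extend to $k$-families of $M$ of the same size.
Thus $\sh(L)\succeq\lambda$.
Since $N_\alpha(\,\cdot\,;q)$ is a weight, Theorem~\ref{main:flags} gives
\[
|X_\alpha(\mathbb F_q)|=N_\alpha(L)\leq N_\alpha(\lambda;q).
\]
Both claims follow from the Lang-Weil estimate \cite{LW}.
\end{proof}

\begin{corollary}
Let $P$ be a finite poset, and $\lambda=\lambda(P)$.
For any prescribed fibre sizes, $P$ has at most as many order-preserving maps to $\{1,\dots,r\}$ as the disjoint union of chains of sizes $\lambda_1,\lambda_2,\dots$.
In particular, the total number of such maps is at most $\prod_i\binom{\lambda_i+r-1}{\lambda_i}$.
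\end{corollary}
\begin{proof}
These maps correspond to flags in $\cI(P)$.
Apply Theorem~\ref{main:flags} with $q=1$.
\end{proof}

\section{Partial Permutations}\label{sec:PP}

In this section, we describe the correspondence of \cite{Si} by shapes.
Only distributive lattices are needed, and we work over $\mathbb C$.
We use the theorem of Gansner and Saks \cite{Ga,Sa}: a generic element of the radical of the incidence algebra of $P$ has Jordan type $\lambda(P)$.

\subsection{Singh's Correspondence}
Let $\tau$ be a partial permutation matrix of size $m\times n$.
We view it as a map $x:V^+\to V^-$, where $V^+$ has basis $u_1,\dots,u_n$ and $V^-$ has basis $v_1,\dots,v_m$.
Let $y:V^-\to V^+$ be generic subject to $yx$ and $xy$ being strictly upper triangular.

The operator $e=x+y$ on $V^+\oplus V^-$ has a homogeneous Jordan basis.
The signed Young diagram $\Lambda$ has one row for each Jordan chain.
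The row lists the signs of the vectors of the chain, beginning with the vector in $\ker e$.
The tableau $\mathsf Q$ is the sequence of Jordan types $\mathsf Q(j)$ of $yx$ on $\langle u_1,\dots,u_j\rangle$.
Similarly, $\mathsf P(i)$ is the Jordan type of $xy$ on $\langle v_1,\dots,v_i\rangle$.
By \cite[Thm.~1]{Si}, the triple $(\Lambda,\mathsf Q,\mathsf P)$ determines $\tau$, and $\Lambda$ is admissible.
The latter means that its underlying partition $\overline\Lambda$ is the row-by-row sum
\begin{equation}\label{eq:adm}
\overline\Lambda=\mathsf Q(n)+\mathsf P(m).
\end{equation}

\subsection{The Poset \texorpdfstring{$P_\tau$}{P}}
If $\tau_{ij}=1$, place both $u_j$ and $v_i$ at the point $(i,j)$.
Place $u_j$ at $(0,j)$ if column $j$ is zero, and place $v_i$ at $(i,n+1)$ if row $i$ is zero.
Declare one basis vector smaller than another if its point is strictly smaller in both coordinates.
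In addition, set $v_i<u_j$ whenever $\tau_{ij}=1$.
This defines a poset $P_\tau$ with $m+n$ elements.
Let $I\subset P_\tau$ be the set of the $u_j$ belonging to zero columns.
These are minimal elements.

\begin{proposition}
We have
\[
\mathsf Q(j)=\lambda(\{u_1,\dots,u_j\}),\qquad\mathsf P(i)=\lambda(\{v_1,\dots,v_i\}),\qquad\overline\Lambda=\lambda(P_\tau).
\]
Up to permuting rows of equal length, the rows of $\Lambda$ which begin with $+$ are those meeting the column strip $\lambda(P_\tau)/\lambda(P_\tau\setminus I)$.
\end{proposition}
\begin{proof}
The two triangularity conditions say precisely that $yv_i$ lies in the span of the $u_j$ with $u_j<v_i$.
Let $P^+$ and $P^-$ be the subposets formed by the $u_j$ and by the $v_i$.
For each relation $u_j<u_{j'}$, the corresponding entry of $yx$ is a free coordinate of $y$, and these coordinates are distinct.
All other entries of $yx$ vanish.
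Thus $yx$ is generic in the radical of the incidence algebra of $P^+$, and the same holds for $xy$ and $P^-$.
The theorem of Gansner and Saks gives the formulas for $\mathsf Q$ and $\mathsf P$.

The operator $e$ lies in the radical of the incidence algebra of $P_\tau$, so $\overline\Lambda\preceq\lambda(P_\tau)$.
A union of $k$ chains in $P_\tau$ meets each of $P^+$ and $P^-$ in a union of $k$ chains.
By \S\ref{ex:posets} and \eqref{eq:adm},
\[
\lambda(P_\tau)\preceq\lambda(P^+)+\lambda(P^-)=\overline\Lambda.
\]
Hence $\overline\Lambda=\lambda(P_\tau)$.

Finally, the span of $I$ is $\ker x=V^+\cap\ker e$.
Passing to the quotient by this subspace shortens exactly the rows of $\Lambda$ which begin with $+$.
The induced operator is the generic operator attached to $\tau$ with its zero columns erased.
The poset of that matrix is $P_\tau\setminus I$, so the induced operator has Jordan type $\lambda(P_\tau\setminus I)$.
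\end{proof}

\end{document}
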